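\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rm}{Remark}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Exotic contractible Stein manifolds]{Exotic contractible Stein manifolds from two copies of the Mazur knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbulut and Yildiz showed that there are absolutely exotic pairs of compact contractible Stein $4$-manifolds, and of Stein homotopy circles. We give a short proof. We glue $S^1\times B^3$ to the Akbulut cork so that the new boundary consists of two copies of one knot exterior. The torus between them carries two distinguished curves. After a cork twist both curves are slice, and before it only one is. No knot concordances, hyperbolic geometry or computer calculations are needed.
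\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note gives short proofs of the following two theorems of \cite{ay}.

\begin{Thm}\label{T1}
There exist homeomorphic compact contractible Stein $4$-manifolds $W_1$ and $W_2$ which are not diffeomorphic.
\end{Thm}

The proof in \cite{ay} follows \cite{ar}. It removes the symmetries of the boundary of a cork by attaching an invertible homology cobordism. This takes an invertibility theorem for concordances in $S^1\times S^2$, asymmetric hyperbolic knots certified by computer, and Legendrian diagrams of both resulting manifolds. Later proofs give examples with further properties. Hayden, Mark and Piccirillo \cite{hmp} obtain Mazur manifolds, using knot Floer homology and computer-verified hyperbolic structures. Hayden \cite{h} obtains examples with the same contact boundary, as covers branched over exotic holomorphic disks. Nahm \cite{n} distinguishes smooth Mazur manifolds by Khovanov homology and a computer calculation of mapping class groups.

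\begin{Thm}\label{T2}
There exist homeomorphic compact Stein $4$-manifolds $Q_1$ and $Q_2$, with the homotopy type of $S^1\times B^3$, which are not diffeomorphic.
\end{Thm}

We obtain $Q_i$ by adding a $1$-handle to $W_i$. In both theorems, orientation-reversing diffeomorphisms are excluded as well.

Our gluing operation is that of \cite{ay}. The use of JSJ tori to control boundary diffeomorphisms comes from \cite{ar} and \cite{hmp}, and the latter also uses the null-homologous slope of a knot exterior. The sliceness obstruction is that of \cite{am}. In \cite{ar} and \cite{hmp} the two sides of the gluing torus are made different, so that they cannot be exchanged. Here we make them the same. The torus is then the center of the JSJ tree, whatever that tree may be, and an exchange of its sides turns out to be harmless. The Stein structures come from making one framing very negative.

To state the $3$-dimensional part, let $\gamma$ be a knot in an oriented homology sphere $\Sigma$, with exterior $E$, meridian $\mu$ and Seifert longitude $\lambda$. Let $K\subset S^1\times S^2$ be a knot generating the first homology, with exterior $E'$. Fix an orientation-reversing diffeomorphism $g:\nu(K)\to\nu(\gamma)$ of closed tubular neighborhoods, and let $t$ be a full twist of $\nu(K)$ along a meridian disk. For $n\in\Z$ put
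\[
g_n=g\circ t^n,\qquad Y_n=E\cup_{g_n}E'.
\]

\begin{Thm}\label{T3}
Suppose that $\gamma$ bounds no disk in $\Sigma$, and that $E$ is diffeomorphic to $E'$. Then $Y_n$ is an irreducible homology sphere. For all but at most one $n$, every self-diffeomorphism of $Y_n$ permutes the unoriented curves $\mu$ and $\lambda$, up to isotopy.
\end{Thm}

\section{Background}

\begin{Def}
Let $X$ be a compact contractible smooth $4$-manifold. A knot in $\partial X$ is \emph{slice in $X$} if it bounds a smooth properly embedded disk in $X$.
\end{Def}

We use the following standard results.

\begin{enumerate}
\item[(A)] \cite{e,g} Attaching a $1$-handle to a compact Stein $4$-manifold, possibly disconnected, gives a Stein manifold. So does attaching a $2$-handle along a Legendrian knot with any framing below the contact framing. The contact boundary is unchanged away from the attaching region.

\item[(B)] \cite[Corollary 2.1]{am}, based on \cite{lm}. If $X$ is contractible and Stein, and a Legendrian knot in $\partial X$ is slice in $X$, then its contact framing is below its Seifert framing.

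\item[(C)] \cite{f,fq} A homeomorphism between the boundaries of two compact contractible $4$-manifolds extends to a homeomorphism of the manifolds.

\item[(D)] \cite{js,jo}, see also \cite[Chapter 1]{afw}. A compact orientable irreducible $3$-manifold with empty or toral boundary has a minimal family of disjoint incompressible tori cutting it into atoroidal and Seifert pieces. This family of \emph{JSJ tori} is unique up to isotopy. Suppose a homology sphere is the union of two irreducible manifolds along an incompressible torus $T$. Then it is irreducible. Its JSJ tori are $T$ and the JSJ tori of the two sides, unless the two pieces adjacent to $T$ are Seifert fibered with the same fiber slope on $T$.

\item[(E)] \cite[Chapter 1]{afw} A compact orientable Seifert manifold with nonempty boundary has only one Seifert fibration up to isotopy, unless it is $S^1\times D^2$, $T^2\times I$ or the twisted $I$-bundle over the Klein bottle.
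\end{enumerate}

Next we recall the Akbulut cork \cite{a}. Give $V=S^1\times B^3$ its standard Stein structure, and let $K\subset\partial V$ be the Legendrian Mazur knot of Figure~\ref{front}. Three strands run over the $1$-handle. The upper two are interrupted by a clasp, formed by one right cusp and one left cusp, and then the lower two cross once. The top strand is oriented against the other two, so $K$ generates $\pi_1(V)$. All three crossings are positive, so the contact framing of $K$ is $3-1=2$. Below $K$ lie two horizontal Legendrian circles $\gamma$ and $\lambda$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
% understrands
\draw (2.2,1.5) to[out=0,in=180] (4.2,2) -- (8,2);
\draw (0,1) -- (2.2,1) to[out=0,in=180] (4.2,1.5);
\draw (0,0) -- (5,0) to[out=0,in=180] (7,1) -- (8,1);
\fill[white] (3.2,1.75) circle (.15);
\fill[white] (3.2,1.25) circle (.15);
\fill[white] (6,.5) circle (.15);
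% overstrands
\draw (0,2) -- (2.2,2) to[out=0,in=180] (4.2,1.5);
\draw (2.2,1.5) to[out=0,in=180] (4.2,1) -- (5,1)
      to[out=0,in=180] (7,0) -- (8,0);
% gamma and lambda
\draw (0,-.7) -- (8,-.7);
\draw (0,-.9) -- (8,-.9);
% feet of the 1-handle
\draw[fill=white] (0,.55) ellipse (.55 and 1.9);
\draw[fill=white] (8,.55) ellipse (.55 and 1.9);
\node at (6,2.3) {$K$};
\node at (2,-.45) {$\gamma$};
\node at (2,-1.2) {$\lambda$};
\end{tikzpicture}
\caption{The Legendrian curves $K$, $\gamma$, $\lambda$ in $\partial V$}
\label{front}
\end{figure}

Let $C$ be $V$ with a $0$-framed $2$-handle attached along $K$. It is contractible, and it is Stein by (A). Put $\Sigma=\partial C$. The next lemma contains the argument of \cite[Theorem 3.1]{am}, which we include for completeness.

\begin{Lem}\label{cork}
The curves $\gamma,\lambda\subset\Sigma$ have the following properties.
\begin{enumerate}
\item There is an orientation-preserving diffeomorphism $f:\Sigma\to\Sigma$ such that $f(\lambda)$ is slice in $C$.
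\item The exterior of $\gamma$ in $\Sigma$ is diffeomorphic to that of $K$ in $\partial V$.
\item The curve $\lambda$ is the Seifert longitude of $\gamma$, and the contact and Seifert framings of $\lambda$ agree. In particular $\gamma$ bounds no disk in $\Sigma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Close up the front around the origin, so that height becomes distance from the origin, and draw the $1$-handle as a dotted circle $U$. After a small perturbation this distance has one maximum on $K$ and one on $U$. So $K\cup U$ is a two-bridge link. The $\pi$-rotations of its four-punctured bridge sphere extend over both rational tangles and permute the punctures transitively, so one of them exchanges $K$ and $U$. Since $\Sigma$ is $0$-surgery on both components, this rotation induces an orientation-preserving diffeomorphism $f$ of $\Sigma$.

The curves $\gamma$ and $\lambda$ are parallel meridians of $U$. Hence $f(\gamma)$ and $f(\lambda)$ are parallel meridians of $K$, and they bound disjoint copies of the cocore of the $2$-handle. This gives (1). It also gives (2), since the exterior of the belt circle in $\Sigma$ is the exterior of $K$ in $\partial V$. The disjoint disks show that $\gamma$ and $\lambda$ have linking number zero in $\Sigma$. As $\gamma$ is the contact push-off of $\lambda$, this gives the first sentence of (3). The second follows from (B).
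\end{proof}

\section{Proof of Theorem 3}

\begin{proof}[Proof of Theorem~\ref{T3}]
The sphere $pt\times S^2$ meets $K$ algebraically once, so the meridian of $K$ is null-homologous in $E'$, and $H_1(E')\cong\Z$ is generated by a longitude. Each $g_n$ sends this meridian to $\mu$, so $Y_n$ is a homology sphere. Let $T=\partial E\subset Y_n$. Then
\begin{equation}\label{ker}
\begin{aligned}
\ker\big(H_1(T)\to H_1(E)\big)&=\langle\lambda\rangle,\\
\ker\big(H_1(T)\to H_1(E')\big)&=\langle\mu\rangle.
\end{aligned}
\end{equation}

A sphere in $E'$ misses $K$, so it separates $S^1\times S^2$ and bounds a ball there. This ball cannot contain $K$, so $E'$ is irreducible. A compressing disk for $\partial E$ would have boundary $\lambda$, and would give a disk bounded by $\gamma$. Since $E\cong E'$, both are irreducible with incompressible boundary. By (D), $Y_n$ is irreducible.

We claim that the exception in (D) occurs for at most one $n$. Suppose the JSJ pieces of $E$ and $E'$ containing their boundaries are Seifert. They are not among the exceptions in (E), by incompressibility, minimality, and the absence of Klein bottles in a homology sphere. So they have well-defined fiber slopes $s$ on $\partial E$ and $s'$ on $\partial E'$, and these correspond under the diffeomorphism $E\cong E'$. If $g_n(s')=s$ for two values of $n$, then a nonzero power of $t$ fixes $s'$. Hence $s'$ is the meridian of $K$, and $s=\mu$. But then $s'$ is null-homologous in $E'$ while $s$ is not null-homologous in $E$. This contradiction proves the claim.

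For every other $n$, the JSJ tori of $Y_n$ are $T$, some number $k$ of tori in $E$, and the same number in $E'$. All of them separate $Y_n$. The torus $T$ has $k$ of them on each side, while any other has at least $k+1$ on one side. By uniqueness of the JSJ tori, every self-diffeomorphism of $Y_n$ is therefore isotopic to one preserving $T$. Such a map permutes the two sides of $T$, hence the two kernels in \eqref{ker}, hence the slopes $\lambda$ and $\mu$.
\end{proof}

\subsection{Proof of Theorem 1}
Take $K$, $\gamma$, $\lambda$ and $f$ as in Lemma~\ref{cork}, with $\lambda\subset\partial\nu(\gamma)$. That lemma verifies the hypotheses of Theorem~\ref{T3}. Glue a second copy of $V$ to $C$ along the solid torus $\nu(K)\subset\partial V$, in two ways:
\[
W_1=C\cup_{g_n}V,\qquad W_2=C\cup_{f\circ g_n}V.
\]
Then $\partial W_1=Y_n$, and we identify $Y_n$ with $\partial W_2$ by $f$ on $E$ and the identity on $E'$. The inclusion $\nu(K)\subset V$ is a homotopy equivalence, so each $W_i$ deformation retracts to $C$. Thus $W_1$ and $W_2$ are contractible, and by (C) they are homeomorphic relative to $Y_n$.

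\smallskip
\emph{Both are Stein for large $n$.}
Regard the gluing as the insertion of $S^1\times D^2\times I$ between $C$ and $V$, and divide $S^1$ into two arcs, with $t$ supported over the second. The part over the first arc is a $1$-handle joining $C$ to $V$. The part over the second is a $2$-handle, attached along a band sum of $K$ with $\gamma$ for $W_1$, or with $f(\gamma)$ for $W_2$. These two attaching circles do not depend on $n$. Increasing $n$ by one adds the same full twist along $K$ to both framings, and we choose the sign of $t$ so that this twist is negative. Make both circles Legendrian by $C^0$-small isotopies. For large $n$ the framings are below the contact framings, so $W_1$ and $W_2$ are Stein by (A). Fix such an $n$ which is not the exceptional value of Theorem~\ref{T3}.

\smallskip
\emph{The curve $\lambda$ is not slice in $W_1$.}
The two handles of $W_1$ were attached away from $E$, which contains $\lambda$ and a Seifert surface for it. So $\lambda$ is still Legendrian in $\partial W_1$, and its contact and Seifert framings still agree. Now apply (B).

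\smallskip
\emph{Both $\lambda$ and $\mu$ are slice in $W_2$.}
In $\partial W_2$ the curve $\lambda$ is $f(\lambda)$, which bounds a disk in $C$. The curve $\mu$ bounds a meridian disk of the solid torus $C\cap V$, and this disk is properly embedded in $W_2$.

\smallskip
By Theorem~\ref{T3}, a diffeomorphism $W_2\to W_1$ would carry one of $\lambda,\mu$ to a curve isotopic to $\lambda$. Then $\lambda$ would be slice in $W_1$, a contradiction. \qed

\subsection{Proof of Theorem 2}
Attach a $1$-handle to $W_i$, obtaining $Q_i=W_i\,\natural\,(S^1\times B^3)$. These manifolds are homeomorphic, homotopy equivalent to $S^1\times B^3$, and Stein by (A). Their boundary is $Y_n\#(S^1\times S^2)$. Let $S$ be the belt sphere of the new handle.

We first show that every nonseparating sphere $S'$ in this boundary is isotopic to $S$. If $S'$ misses $S$, then it lies in $Y_n$ minus two balls, and it separates these balls. As $Y_n$ is irreducible, $S'$ bounds a ball in $Y_n$ containing exactly one of them, so it is parallel to $S$. Otherwise make $S'$ transverse to $S$, and surger $S$ along an innermost disk of $S'$. The two resulting spheres can be pushed off $S$, and each meets $S'$ in fewer circles than $S$ does. Their homology classes add up to $[S]$, so one of them is nonseparating. By the first case it is isotopic to $S$, and we finish by induction.

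Hence a diffeomorphism $Q_1\to Q_2$ could be isotoped to preserve $S$, and then extended over $3$-handles attached along $S$. This would give
\[
W_1\#(S^1\times S^3)\cong W_2\#(S^1\times S^3).
\]
In $W_i\#(S^1\times S^3)$, an unoriented circle generating $\pi_1\cong\Z$ is unique up to isotopy. Surgery on it, with either framing, gives $W_i\#S^4=W_i$. So $W_1$ and $W_2$ would be diffeomorphic, which they are not. \qed

\begin{Rm}
The exterior of the Mazur knot is in fact hyperbolic; Calcut and Du \cite{cd} show this by hand. Granting that, $T$ is the only JSJ torus of $Y_n$ in our examples, and no value of $n$ is exceptional. The proof above does not use this. Nor does it use the invertible concordance theorem \cite[Theorem 3]{ay}, which we have not reproved.
\end{Rm}

\end{document}
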